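\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On steady Euler--Poisson flows with sonic boundary\\ in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
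\maketitle

\begin{abstract}
We study steady solutions of the isothermal hydrodynamic model of semiconductors which are subsonic inside the device and sonic on its boundary. Such solutions were known in one dimension and under radial symmetry. We construct them in every dimension, in an arbitrary smooth domain with two contacts, for an arbitrary smooth positive doping profile and any relaxation time. The Debye length is small, and the current is any number below an explicit threshold. The solutions are locally unique and have the optimal regularity $C^{1/2}$. The threshold is sharp among solutions with densities bounded above and below, and the restriction on the Debye length cannot be removed in general. The main step is the solvability of a degenerate elliptic system with two boundary conditions for the velocity potential and none for the electrostatic potential.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 35Q35; 35J70; 35B25; 76H05.

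\noindent Key words: Euler--Poisson system, sonic boundary, degenerate elliptic system, quasi-neutral limit.

\section{Introduction}

Steady isothermal electron flow in a semiconductor is governed by
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho u)=0,\\
\dv(\rho u\otimes u)+\nabla\rho=\rho\nabla\Phi-\rho u/\tau,\\
\la^2\Delta\Phi=\rho-b(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the electrostatic potential $\Phi$. The doping profile $b>0$, the relaxation time $\tau\in(0,\infty]$ and the scaled Debye length $\la>0$ are given. The sound speed is $1$.

The sonic boundary problem asks for solutions with $|u|<1$ in a domain $\Om$ and $|u|=1$ on $\p\Om$. We consider it without symmetry. The boundary consists of an inlet $\Gamma_0$ and an outlet $\Gamma_1$, and with $\mathbf n$ the outer unit normal we require
\begin{equation}\label{BC}
u=-\mathbf n\ \text{ on }\Gamma_0,\qquad u=\mathbf n\ \text{ on }\Gamma_1 .
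\end{equation}
The total current $J=\int_{\Gamma_0}\rho\,dS$ is prescribed, and the boundary density is part of the solution.

Uniformly subsonic flows have been studied extensively. Degond and Markowich \cite{DM} obtained three-dimensional potential flows for small data. Bae, Duan and Xie \cite{BDX} proved the structural stability of subsonic potential flows in nozzles, and Weng \cite{W} treated three-dimensional flows with vorticity at low Mach number. Boundary layers of potential flows in the quasi-neutral limit $\la\to0$ were analyzed by Peng and Wang \cite{PW} and by Violet \cite{V}. In all these works the elliptic equations are nondegenerate up to the boundary.

The sonic boundary problem was introduced in one dimension by Li, Mei, Zhang and Zhang \cite{LMZZ}. They found a unique interior subsonic solution, of class $C^{1/2}$, when $J<\inf b$. Transonic doping profiles were considered in \cite{CMZZ1}, and the one-dimensional quasi-neutral limit in \cite{CLMZ}. Chen, Mei, Zhang and Zhang \cite{CMZZ2} took up the multidimensional problem. They pointed out the difficulty of even formulating a critical boundary condition in a general domain, and solved the radial case in an annulus. The structural stability \cite{XMN} and the relaxation limits \cite{FHMTZ} of radial solutions followed. To our knowledge, all existing results on this problem rest on a reduction to an ordinary differential equation. For a gas without electric field, planar flows ending on a free sonic curve with a similar singularity were constructed by Wang and Xin \cite{WX}.

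We prove that \eqref{EP}--\eqref{BC} is solvable for general $\Om$ and $b$ when $\la$ is small. Let $v$ solve
\begin{equation}\label{v}
\dv(b\nabla v)=0\ \text{ in }\Om,\qquad v=0\ \text{ on }\Gamma_0,\qquad v=1\ \text{ on }\Gamma_1,
\end{equation}
and set
\[
\ka_*=\frac1{\max_{\overline\Om}|\nabla v|},\qquad J_*=\ka_*\int_{\Gamma_0}b|\nabla v|\,dS .
\]
Theorem \ref{main} gives an interior subsonic solution for every $J\in(0,J_*)$ and all small $\la$. In one dimension $J_*=\min b$, so this is the multidimensional form of the subsonic doping condition of \cite{LMZZ}. Theorem \ref{nec} shows in what sense both restrictions are needed. In the normalization $\la=1$ of \cite{LMZZ,CMZZ2}, our regime is that of a doping profile $\Lambda b$ with $\Lambda$ large and a current that is any fixed fraction of $\Lambda J_*$.

Let us describe the proof. As in \cite{DM,BDX,W}, Bernoulli's law removes one unknown and leads to a coupled second order elliptic system. Here the system degenerates on the whole boundary. Moreover, \eqref{BC} prescribes Cauchy data for the velocity potential and nothing for $\Phi$. We show that at high frequencies the extra condition acts as a Neumann condition for $\Phi$, so the linearized problem is Fredholm of index zero. The energy identity of \cite{BDX} leaves a boundary term without a sign, and we control it by a blow-up argument. The limit problem is the linearization at a planar sonic layer. After a tangential Fourier transform it becomes a cooperative system for the normal mass flux and the electrostatic potential, and the maximum principle excludes a kernel. We then correct a boundary layer expansion of high order, following a standard strategy in singular perturbations (see \cite{V,GHR}).

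Section 2 contains the formulation, the background solutions and the analysis of the planar layer. The main results are stated and proved in Section 3. The appendix proves the estimates for a scalar degenerate operator that are used there.

\section{Preliminary}

\subsection{The potential formulation}

Let $n\ge2$, and let $\Om$ be a bounded connected smooth domain in $\R^n$ or in $\R\times\mathbb T^{n-1}$. We assume that $\p\Om$ is the disjoint union of $\Gamma_0$ and $\Gamma_1$, each a nonempty union of components, and that $b\in C^\infty(\overline\Om)$ is positive. Put $\beta=1/\tau$ and $d=\operatorname{dist}(\cdot,\p\Om)$. For $d\le3d_0$ we use normal coordinates $(d,y)$, $y\in\p\Om$. In these coordinates $\jmath(d,y)$ is the volume density, with $\jmath(0,y)=1$, and $\nabla'$ is the tangential gradient. We set $\sigma=1$ near $\Gamma_0$ and $\sigma=-1$ near $\Gamma_1$.

For $u=\nabla\psi$, the momentum equation follows from the continuity equation and Bernoulli's law
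\begin{equation}\label{Ber}
\rho=R(\nabla\psi,\Phi-\beta\psi),\qquad R(u,w)=e^{w-|u|^2/2}.
\end{equation}
Thus we seek $(\psi,\Phi)$ such that, for a constant $\ka>0$,
\begin{equation}\label{P}
\begin{cases}
\dv(\rho\nabla\psi)=0,\quad \la^2\Delta\Phi=\rho-b&\text{in }\Om,\\
\psi=0\ \text{on }\Gamma_0,\quad\psi=\ka\ \text{on }\Gamma_1,\quad \p_d\psi=\sigma&\text{on }\p\Om .
\end{cases}
\end{equation}
Then $\Phi-\ln\rho$ is constant on each contact, which is the usual contact condition, and $\beta\ka$ is the applied voltage.

\begin{definition}
An \emph{interior subsonic solution} is a pair $\psi,\Phi\in C^1(\overline\Om)\cap C^2(\Om)$ satisfying \eqref{Ber}, \eqref{P} and $|\nabla\psi|<1$ in $\Om$.
\end{definition}

Put $m=\rho u$ and $A=\rho(\mathrm{Id}-u\otimes u)$. The variations of $\rho=R(u,w)$ and $m$ are
\begin{equation}\label{var}
\delta m=A\,\delta u+m\,\delta w,\qquad \delta\rho=-m\cdot\delta u+\rho\,\delta w .
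\end{equation}
The off-diagonal terms are antisymmetric. This is the structure found in \cite{BDX}.

We shall mostly work in the \emph{stretched domain} $\Om_\la=\la^{-1}\Om$, replacing $\psi(x)$ by $\la^{-1}\psi(\la p)$ and $\Phi(x)$ by $\Phi(\la p)$. The distance to the boundary becomes $z=d/\la$, and the equations become
\begin{equation}\label{S}
\dv(\rho\nabla\psi)=0,\qquad\Delta\Phi-\rho+b=0,\qquad\rho=R(\nabla\psi,\Phi-\la\beta\psi).
\end{equation}
We fix a smooth cutoff $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$, and a compact interval $I\subset(0,\ka_*)$. Unless stated otherwise, constants are independent of small $\la$ and of $\ka\in I$.

\subsection{Background solutions}

Let $b$ and $g$ be constants with $0<|g|<b$. The \emph{planar sonic layer} $\bar\rho(z)$, $z\ge0$, is defined by
\[
z=\int_{|g|}^{\bar\rho}\frac{s^2-g^2}{s^3\sqrt{2Q(s)}}\,ds,\qquad Q(s)=\int_s^b\frac{(b-r)(r^2-g^2)}{r^3}\,dr .
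\]
Put $\bar u=g/\bar\rho$, $\bar w=\ln\bar\rho+\bar u^2/2$ and $\bar a=\bar\rho(1-\bar u^2)$. Then $\bar w'=\sqrt{2Q(\bar\rho)}$, and hence
\[
\bar w''=\bar\rho-b,\qquad|\bar u(0)|=1 .
\]
The integrand defining $z$ has a simple zero at $|g|$ and a simple pole at $b$. So $\bar\rho$ is a smooth function of $(\sqrt z,g,b)$, its derivative in $\sqrt z$ is positive, and it tends to $b$ exponentially with all derivatives. In particular $\bar a$ is comparable to $\min(1,\sqrt z)$.

At $y\in\p\Om$ we use the layer with $b=b(y)$ and $g=\ka\, b(y)\p_dv(y)$. By Hopf's lemma $g$ has the sign of $\sigma$, and $|g|<b$ because $\ka<\ka_*$.

\begin{lemma}\label{app}
Let $N\ge1$. For small $\la$ and $\ka\in I$ there is a pair $(\psi_a,\Phi_a)$ on $\Om_\la$, smooth in $\ka$, which satisfies the boundary conditions exactly and has the following properties.
\begin{enumerate}
\item[(i)] For $z\le2$ we have $\psi_a=\psi_a|_{z=0}+\sigma z+z^{3/2}\omega_a$, where $\omega_a$, $\Phi_a$ and $\p_z\Phi_a$ are smooth functions of $(\sqrt z,y,\la)$ up to $\la=0$. For $z\ge1$ all derivatives of $u_a=\nabla\psi_a$ and $\Phi_a$ are uniformly bounded.
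\item[(ii)] As functions of the original variable $x$, the velocity $u_a$ and the corresponding density $\rho_a$ satisfy
\[
\begin{aligned}
u_a&=\ka\nabla v+\eta(d/d_0)\big(\bar u(z,y)-\bar u(\infty,y)\big)\nabla d+O(\la),\\
\rho_a&=b+\eta(d/d_0)\big(\bar\rho(z,y)-b(y)\big)+O(\la).
\end{aligned}
\]
Moreover $1-|u_a|$ is comparable to $\min(1,\sqrt z)$.
\item[(iii)] The residuals in \eqref{S} are $O(\la^N)$ with all derivatives. For $z\le2$ the derivatives are taken in $(\sqrt z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the original variables. Let $\cE$ be the class of functions on $[0,\infty)\times\p\Om$ which are smooth in $(\sqrt z,y)$ and whose derivatives all decay faster than any power of $z$. It is closed under $f\mapsto\int_z^\infty f$. Near the boundary we look for
\[
\psi=\sum_{j=0}^N\la^j\big(\psi_j(x)+\la\Psi_j(z,y)\big),\qquad
\Phi=\sum_{j=0}^N\la^j\big(\Phi_j(x)+\Theta_j(z,y)\big),
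\]
with $\psi_j,\Phi_j\in C^\infty(\overline\Om)$ and $\Psi_j,\Psi_j',\Theta_j,\Theta_j',\Theta_j''\in\cE$. Primes on profiles denote $\p_z$.

\emph{Step 1. Outer terms.} Expand the density of the outer sums as $\sum\la^j\rho_j$. The equations require
\[
\rho_0=b,\qquad\rho_1=0,\qquad\rho_j=\Delta\Phi_{j-2}\ \ (j\ge2),\qquad\sum_{i=0}^j\dv(\rho_i\nabla\psi_{j-i})=0 .
\]
Take $\psi_0=\ka v$. For $j\ge1$ solve the last equation for $\psi_j$, with $\psi_j=-\Psi_{j-1}(0,\cdot)$ on $\p\Om$. Then \eqref{Ber} determines $\Phi_j$.

\emph{Step 2. Layer terms.} Write $[\,\cdot\,]$ for the value of a quantity on the full sums minus its value on the outer sums, evaluated at $d=\la z$. We solve, order by order in $\la$,
\begin{equation}\label{inner}
\p_z\big(\jmath[\rho\,\p_d\psi]\big)+\la\dv_{\p\Om}\big(\jmath[\rho\nabla'\psi]\big)=0,\qquad[\la^2\Delta\Phi]=[\rho].
\end{equation}
The Taylor coefficients of all the brackets lie in $\cE$. At order zero take $\Psi_0'=\bar u-\bar u(\infty)$ and $\Theta_0=\bar w-\bar w(\infty)$. At order $j\ge1$, integrate the first equation from $z=\infty$ and use \eqref{var}. This gives
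\[
\bar a\Psi_j'+g\Theta_j=f_j,\qquad\Theta_j''-\bar\rho\Theta_j+g\Psi_j'=h_j,
\]
where $f_j,h_j\in\cE$ depend only on $\psi_j,\Phi_j$ and on terms of lower order. Let $\Theta_j$ be the decaying solution of
\[
-\Theta_j''+\Big(\bar\rho+\frac{g^2}{\bar a}\Big)\Theta_j=\frac{gf_j}{\bar a}-h_j,\qquad\Theta_j(0)=\frac{f_j(0)}g .
\]
The potential is locally integrable and bounded below by a positive constant. So this solution exists, is unique, is smooth in $y$, and decays rapidly with its derivatives by the maximum principle. In the variable $r=\sqrt z$, the first order system for $(\Theta_j,\Theta_j')$ has smooth coefficients up to $r=0$. Hence $\Theta_j,\Theta_j'\in\cE$. Since $f_j-g\Theta_j$ vanishes at $r=0$, we get $\Psi_j'=(f_j-g\Theta_j)/\bar a\in\cE$, and then $\Psi_j,\Theta_j''\in\cE$.

\emph{Step 3. The sonic condition.} It holds at order zero. Truncate the sums at order $j\ge1$, and suppose that $\p_d\psi=\sigma+e(y)\la^j$ at $z=0$. The $r$-derivatives of $\jmath,\psi,\nabla'\psi,\Phi$ and of all outer quantities vanish at $r=0$. Therefore, at $r=0$,
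\begin{equation}\label{flux}
\p_r(\jmath\rho\,\p_d\psi)=\rho\big(1-(\p_d\psi)^2\big)\p_r\p_d\psi=-2\sigma e\,\bar\rho\,\p_r\bar u\,\la^j+O(\la^{j+1}).
\end{equation}
By \eqref{inner}, the coefficient of $\la^j$ in $\jmath\rho\,\p_d\psi$ has a locally bounded $z$-derivative. So its $r$-derivative vanishes at $r=0$. Since $\p_r\bar u\ne0$, we conclude that $e=0$.

\emph{Step 4. Conclusion.} Multiply the layer terms by $\eta(d/d_0)$, subtract $\la^{N+1}\eta(d/d_0)\Psi_N(0,y)$ from $\psi$, and pass to $\Om_\la$. Both boundary conditions now hold exactly, and (i) and the expansions in (ii) are immediate. For bounded $z$, the last assertion of (ii) follows from (i) and the same property of $\bar u$. For large $z$ it follows from $\ka|\nabla v|<1$.

By the first equality in \eqref{flux}, $\p_z(\jmath\rho\,\p_d\psi)$ is smooth in $(r,y,\la)$. Hence so are both residuals, and their Taylor coefficients in $\la$ vanish up to order $N$. Taylor's formula gives (iii) for $d\le d_0$, the powers of $z$ being absorbed by the decay of the profiles. For $d\ge d_0$ the layer terms are $O(\la^k)$ for every $k$.
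\end{proof}

\subsection{Nondegeneracy of the planar layer}

The following lemma replaces a coercivity estimate. Let $W(p)=(1+|p|)^{\frac12-n}$.

\begin{lemma}\label{liou}
Let $0<|g|<b$ be constants. Let $\chi,\vp\in C^1([0,\infty)\times\R^{n-1})$ grow at most polynomially, together with their gradients, and solve in distributions
\[
\p_z(\bar a\chi_z+g\vp)+\bar\rho\Delta_y\chi=0,\qquad\Delta\vp-\bar\rho\vp+g\chi_z=0,\qquad\chi(0,\cdot)=0 .
\]
If $\int W(\bar a|\nabla\chi|^2+\vp^2)<\infty$, then $\chi=\vp=0$.
\end{lemma}

\begin{proof}
Put $f=\bar a\chi_z+g\vp$ and $w=g\vp$. As $\bar a(0)=0$, the Fourier transforms in $y$ satisfy, with $k=|\xi|$,
\begin{equation}\label{ode}
\begin{gathered}
\hat\chi'=\frac{\hat f-\hat w}{\bar a},\qquad\hat f'=k^2\bar\rho\hat\chi,\qquad
\hat w''=(k^2+\bar\rho)\hat w+\frac{g^2}{\bar a}(\hat w-\hat f),\\
\hat\chi(0)=0,\qquad\hat f(0)=\hat w(0).
\end{gathered}
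\end{equation}
The coefficients are locally integrable on $[0,\infty)$.

\emph{Step 1. For fixed $k>0$, \eqref{ode} has no nonzero decaying solution.} We may take the solution real. Suppose that $M=\max(\sup\hat f,\sup\hat w)>0$. If $\hat w(z_0)=M$ with $z_0>0$, then $\hat w''(z_0)>0$, which is impossible. So $\hat w<M$ on $(0,\infty)$. Since $\hat f(0)=\hat w(0)$, we have $\hat f(z_0)=M$ for some $z_0\ge0$. Also $\hat f'(z_0)=0$; when $z_0=0$ this follows from $\hat\chi(0)=0$. The function $q=M-\hat f\ge0$ satisfies
\[
\Big(\frac{q'}{\bar\rho}\Big)'=\frac{k^2}{\bar a}\big(q-(M-\hat w)\big)\le\frac{k^2}{\bar a}\,q,\qquad q(z_0)=q'(z_0)=0 .
\]
Integrating twice and using that $1/\bar a$ is locally integrable, we find $q=0$ on an interval to the right of $z_0$. The equation then gives $\hat w=M$ there, a contradiction. Thus $\hat f,\hat w\le0$. Changing signs gives $\hat f=\hat w=0$, and so $\hat\chi=0$.

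\emph{Step 2. The Fourier transforms are supported at $\xi=0$.} Regard \eqref{ode} as a first order system for $V=(\hat\chi,\hat f,\hat w,\hat w')$. Its exponents $\mu$ at $z=\infty$ solve
\[
\big(\bar a(\infty)\mu^2-bk^2\big)(\mu^2-k^2-b)-g^2\mu^2=0 .
\]
For $k>0$, this quadratic in $\mu^2$ is positive at $0$ and at $+\infty$, and negative at $k^2+b$. So there are four distinct real exponents, two of each sign.

Near any $\xi_0\neq0$, the adjoint system therefore has two independent solutions $\ell_1,\ell_2$ which are smooth in $\xi$ and decay exponentially in $z$ with all $\xi$-derivatives. The common kernel of $\ell_1(0,\xi)$ and $\ell_2(0,\xi)$ consists of the initial values of the decaying solutions. For a test function $\zeta(\xi)$ supported near $\xi_0$, the pairing $\langle V(z),\zeta\ell_i(z)\rangle$ is independent of $z$. It tends to zero because of the polynomial growth. Thus $\ell_i(0,\xi)\cdot V(0)=0$ near $\xi_0$. By Step 1, these two relations and the two boundary conditions form a smooth invertible $4\times4$ system. So $V(0)$, and hence $V(z)$ for every $z$, vanishes near $\xi_0$.

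\emph{Step 3. The zero frequency.} By Step 2, $\chi$, $f$ and $\vp$ are polynomials in $y$. A nonconstant polynomial on $\R^{n-1}$ is not square integrable against $(1+|y|)^{\frac12-n}$. Hence $\vp$ and $\chi_z$, and so also $\chi$, are independent of $y$. Then $f$ is constant, and the hypothesis gives
\[
\int_0^\infty(1+z)^{-1/2}(f^2+\vp^2)\,dz<\infty .
\]
Therefore $f=0$, $\vp(0)=0$ and $\vp''=(\bar\rho+g^2/\bar a)\vp$. A nonzero solution of this problem grows at least linearly. So $\vp=0$, and then $\chi=0$.
\end{proof}

\section{Existence of interior subsonic solutions}

\subsection{Function spaces}

Fix $\al=1/4$. Near $\p\Om_\la$ we use charts of unit size with tangential coordinates $y_1,\dots,y_{n-1}$, and the normal variable $t=\frac43z^{3/4}$. Then
\begin{equation}\label{t}
\begin{gathered}
\p_z(z^{1/2}\chi_z)=\chi_{tt}+\frac{\chi_t}{3t},\qquad z^{1/2}\chi_{zz}=\chi_{tt}-\frac{\chi_t}{3t},\\
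z^{-1/2}\chi_z=\frac{4\chi_t}{3t},\qquad z^{1/4}\chi_{zy_i}=\chi_{ty_i}.
\end{gathered}
\end{equation}
Let $\cC^{k,\al}$ be the H\"older spaces defined in the coordinates $(t,y)$ for $z\le2$ and in Euclidean coordinates for $z\ge1$. The ordinary H\"older spaces are written $C^{k,\al}$, and $C^\al\subset\cC^\al$. All H\"older norms are suprema of local norms over the sets $Q_1(p)$, where $Q_r(p)=\overline{\Om_\la}\cap B_r(p)$. Define
\[
\begin{gathered}
X_1=\{\chi\in\cC^{2,\al}:\chi=\chi_t=0\text{ on }\p\Om_\la\},\qquad X_2=\{\vp\in C^{1,\al}:\Delta\vp\in L^\infty\},\\
X=X_1\times X_2,\qquad Y=\cC^\al\times L^\infty,
\end{gathered}
\]
with their natural norms. For $\chi\in X_1$ we have $\chi_t/t=\int_0^1\chi_{tt}(st,y)\,ds\in\cC^\al$, and likewise $\chi_{y_i}/t\in\cC^\al$. By \eqref{t}, the Euclidean Hessian of $\chi$ is $O(z^{-1/2})$ near the boundary, and
\begin{equation}\label{grad}
|\nabla\chi|\le C\min(1,\sqrt z)\|\chi\|_{X_1},\qquad\|\nabla\chi\|_{C^{1/2}}\le C\|\chi\|_{X_1}.
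\end{equation}

Take $N=n+6$ in Lemma \ref{app}. For $U=(\chi,\vp)\in X$, let $\cN(U)$ be the pair of left-hand sides in \eqref{S}, evaluated at $(\psi_a+\chi,\Phi_a+\vp)$. This pair of potentials satisfies the boundary conditions. By \eqref{grad} and Lemma \ref{app}(ii), its velocity $u$ satisfies
\begin{equation}\label{sub}
C^{-1}\min(1,\sqrt z)\le1-|u|\le C\min(1,\sqrt z)
\end{equation}
whenever $\|U\|_X$ is below a fixed small constant.

\subsection{Main results}

\begin{theorem}\label{main}
Let $\Om$, $b$ and $\tau$ be as in Section 2.1, and let $I\subset(0,\ka_*)$ be a compact interval. There are $\la_0,\ve_0,C>0$ such that, for $\ka\in I$ and $0<\la<\la_0$, problem \eqref{P} has an interior subsonic solution. It is smooth in $\Om$ and has the following properties.
\begin{enumerate}
\item[(a)] We have $C^{-1}\le\rho\le C$, and \eqref{sub} holds with $z=d/\la$. Both $\rho$ and $u$ belong to $C^{1/2}(\overline\Om)$, and neither belongs to $C^s(\overline\Om)$ for any $s>1/2$.
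\item[(b)] We have $|\rho-b|+|u-\ka\nabla v|\le C(\la+e^{-d/(C\la)})$ in $\Om$, and $\big|\rho-\ka b|\nabla v|\big|\le C\la$ on $\p\Om$.
\item[(c)] In stretched variables it is the only solution of the form $(\psi_a,\Phi_a)+U$ with $\|U\|_X\le\ve_0$, and it satisfies $\|U\|_X\le\la^{n/2+3}$.
\end{enumerate}
Moreover, for every $J\in(0,J_*)$ and all sufficiently small $\la$, problem \eqref{EP}--\eqref{BC} has such a solution with total current $J$.
\end{theorem}

Let $H=\dv_{\p\Om}\mathbf n$ be the sum of the principal curvatures of $\p\Om$.

\begin{theorem}\label{nec}
\begin{enumerate}
\item[(a)] Fix $\ka>0$. Suppose that \eqref{P} has interior subsonic solutions for a sequence $\la_j\to0$, with densities uniformly bounded above and away from zero. Then $\ka\le\ka_*$.
\item[(b)] If \eqref{P} has an interior subsonic solution for some $\ka$, then
\[
\la^2\Big(\int_{\p\Om}H\,dS+\frac{|\Gamma_0|-|\Gamma_1|}\tau\Big)<\int_\Om b\,dx .
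\]
\end{enumerate}
\end{theorem}

For example, $\int H\,dS=8\pi(r_1-r_0)$ in the shell $r_0<|x|<r_1$ of $\R^3$. If $\tau=\infty$ and $\la$ is large, this shell carries no interior subsonic solution, radial or not.

\subsection{The linearized problem}

\begin{lemma}\label{non}
The map $\cN$ is smooth from the unit ball of $X$ to $Y$, and its first two derivatives are uniformly bounded. The same bounds hold from $X(Q_2(p))$ to $Y(Q_1(p))$, uniformly in $p$. Also $\|\cN(0)\|_Y\le C\la^N$.
\end{lemma}

\begin{proof}
Only the first component for $z\le2$ needs attention. It equals
\[
\rho\big((1-\psi_z^2)\psi_{zz}-2\psi_z\nabla'\psi\cdot\nabla'\psi_z+\mathcal R\big),
\]
where $\mathcal R$ is a polynomial with smooth coefficients in $\nabla\psi$, $\psi_{y_iy_j}$ and $\nabla\Phi$. Write $\psi=\psi|_{z=0}+\sigma z+\omega$ with $\omega=z^{3/2}\omega_a+\chi$. Then $\omega$ is bounded in $\cC^{2,\al}$, and $\omega=\omega_t=0$ at $t=0$. We have
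\[
(1-\psi_z^2)\psi_{zz}=-(2\sigma+\omega_z)(z^{-1/2}\omega_z)(z^{1/2}\omega_{zz}),\qquad
\psi_{y_i}\psi_{zy_j}=(z^{-1/4}\omega_{y_i})(z^{1/4}\omega_{zy_j}).
\]
By \eqref{t}, each factor is a bounded affine function of $\chi\in X_1$ with values in the Banach algebra $\cC^\al$. So $\cN$ is composed of bounded affine maps, products and the exponential. The last assertion is Lemma \ref{app}(iii).
\end{proof}

Let $L=D\cN(0)$. To prove uniqueness we also need the averages
\[
\tilde L=\int_0^1D\cN\big(U_0+s(U_1-U_0)\big)\,ds,\qquad\|U_0\|_X,\|U_1\|_X\le\ve_0 .
\]
By \eqref{var}, with $\theta=\vp-\la\beta\chi$,
\begin{equation}\label{L}
\tilde LU=\big(\dv(A\nabla\chi+m\theta),\ \Delta\vp-\rho\theta+m\cdot\nabla\chi\big).
\end{equation}
Here $A$, $m$ and $\rho$ are averaged along the segment. For small $\ve_0$ we have $\rho\ge c$ and $A\ge c\min(1,\sqrt z)\,\mathrm{Id}$, by \eqref{sub}.

\begin{proposition}\label{lin}
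Let $K=n/2+2$. There are $\ve_0,\la_0,C>0$ such that, for $\la<\la_0$ and every $\tilde L$ as above,
\begin{equation}\label{est}
\|U\|_X\le C\la^{-K}\|\tilde LU\|_Y\qquad(U\in X).
\end{equation}
Moreover $L:X\to Y$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Step 1. A Schauder estimate.} We claim that for every $p_0\in\overline{\Om_\la}$,
\begin{equation}\label{sch}
\|U\|_{X(Q_1(p_0))}\le C\Big(\|\tilde LU\|_Y+\sup_pe^{-|p-p_0|}\|U\|_{L^2(Q_1(p))}\Big).
\end{equation}
In this step every norm means the supremum over $p$ of $e^{-|p-p_0|}$ times the norm on $Q_1(p)$. Replacing $Q_1$ by a larger fixed ball changes these norms by a bounded factor. Hence local estimates pass to them directly.

First take $\tilde L=L$. Its first component is $P\chi+\cK\vp$, where
\[
P\chi=\dv(A\nabla\chi-\la\beta m\chi),\qquad\cK\vp=m\cdot\nabla\vp+(\dv m)\vp .
\]
For $z\le2$, Lemma \ref{app} shows that $z^{-1/2}A^{zz}$ is a positive smooth function of $(\sqrt z,y)$. It also shows that $z^{-3/2}A^{zy_i}$ and $\dv m$ are smooth in these variables. By \eqref{t}, $P$ is admissible in the sense of the appendix. Put
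\[
\langle f\rangle=\sup_{0<z\le1}t^{-\al}|f(t,y)-f(0,y)|,\qquad|U|_0=\|\chi\|_{\cC^2}+\|\vp\|_{C^{1,3\al/4}},
\]
both with the same weight. Since $z^{3\al/4}$ is a constant multiple of $t^\al$,
\begin{equation}\label{K}
\|\cK\vp\|_{\cC^\al}\le C\|\vp\|_{C^{1,\al}},\qquad\langle\cK\vp\rangle\le C|U|_0,\qquad
\cK\vp|_{z=0}=\sigma\rho\,\vp_z+c_0\vp,
\end{equation}
with $c_0$ smooth and bounded. The second bound involves only a norm weaker than that of $X_2$. It gives $\langle P\chi\rangle\le C(\|LU\|_Y+|U|_0)$. Lemma \ref{A1}(b) and the last formula in \eqref{K} now yield, for every $\ve>0$,
\[
\|\vp_z\|_{C^\al(\p\Om_\la)}\le\ve\|\chi\|_{X_1}+C_\ve\big(\|LU\|_Y+|U|_0\big).
\]
Also $\|\Delta\vp\|_\infty\le\|LU\|_Y+C|U|_0$. The $C^{1,\al}$ estimate for the Neumann problem \cite{Li} therefore gives
\[
\|\vp\|_{X_2}\le C\ve\|\chi\|_{X_1}+C_\ve\big(\|LU\|_Y+|U|_0\big).
\]
On the other hand, Lemma \ref{A1}(a) gives
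\[
\|\chi\|_{X_1}\le C\big(\|LU\|_Y+\|\vp\|_{X_2}+|U|_0\big).
\]
Choose $\ve$ small, and then use the interpolation inequality $|U|_0\le\ve'\|U\|_X+C_{\ve'}\|U\|_{L^2}$. This proves \eqref{sch} for $L$. By Lemma \ref{non}, $\|(\tilde L-L)U\|_Y\le C\ve_0\|U\|_X$ in the weighted norms. So \eqref{sch} holds for $\tilde L$ when $\ve_0$ is small.

\emph{Step 2. The energy estimate.} We return to unweighted norms. Write $\tilde LU=(F,G)$ and put
\[
\begin{gathered}
e=\min(1,\sqrt z)|\nabla\chi|^2+\theta^2+|\nabla\theta|^2,\qquad E=\int_{\Om_\la}e,\\
s(p)=\sup_{Q_2(p)}\big(|\nabla\chi|+|\vp|+|\nabla\vp|\big),\qquad S=\int_{\p\Om_\la}s(p)^2\,dS .
\end{gathered}
\]
Since $z^{-1/2}$ is integrable and $\chi=0$ on the boundary, $\int_{z<2}\chi^2\le C\int_{z<2}e$. Poincar\'e's inequality for $(1-\eta(z))\chi$ then gives
\begin{equation}\label{poi}
\|U\|_{L^2(\Om_\la)}\le C\la^{-1}E^{1/2}.
\end{equation}
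Test the two equations in \eqref{L} with $\chi$ and $\theta$, and add. The terms $\theta\,m\cdot\nabla\chi$ cancel, and we obtain
\[
\int A\nabla\chi\cdot\nabla\chi+\rho\theta^2+|\nabla\theta|^2
=\int_{\p\Om_\la}\vp\,\p_{\mathbf n}\vp-\la\beta\int\nabla\chi\cdot\nabla\theta-\int(F\chi+G\theta).
\]
The left side is at least $cE$. The first two terms on the right are bounded by $CS+C\la E$, because $\int_{z<1}|\nabla\chi|^2\le CS$. For the last term use \eqref{poi} and $|\Om_\la|\le C\la^{-n}$. For small $\la$ this gives
\begin{equation}\label{en}
E\le CS+C\la^{-n-2}\|\tilde LU\|_Y^2 .
\end{equation}

\emph{Step 3. Removal of the boundary term.} We claim that, for small $\ve_0$ and $\la_0$,
\begin{equation}\label{en2}
E\le C\la^{-n-2}\|\tilde LU\|_Y^2 .
\end{equation}
Otherwise there are sequences with $\la\to0$, $\ve_0\to0$ and $\ka\in I$, along which $E=1$ and $\|\tilde LU\|_Y^2=o(\la^{n+2})$. We omit the index of the sequence. By \eqref{en}, $S\ge c$.

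The area of $\p\Om_\la$ in any ball of radius $r$ is at most $Cr^{n-1}$, and its total area is at most $C\la^{1-n}$. Hence
\[
\int_{\p\Om_\la}\Big(\la^{n-1}+\int_{\Om_\la}W(p'-p)\,e(p')\,dp'\Big)dS(p)\le C .
\]
Comparing this with $S\ge c$, we find $p_*\in\p\Om_\la$ such that
\[
s(p_*)^2\ge c\Big(\la^{n-1}+\int_{\Om_\la}W(p'-p_*)\,e(p')\,dp'\Big).
\]
Divide $U$ by $s(p_*)$. After this normalization,
\begin{equation}\label{norm}
s(p_*)=1,\qquad\int W(\cdot-p_*)\,e\le C,\qquad\|\tilde LU\|_Y\to0 .
\end{equation}

The integral bound controls $\theta$ on each unit ball. It controls $\chi$ as well, by Poincar\'e's inequality along a chain of unit balls leading to the nearest boundary point, where $\chi$ vanishes. Thus $\|U\|_{L^2(Q_1(p))}\le C(1+|p-p_*|)^M$ for some fixed $M$. By \eqref{sch}, the same bound holds for $\|U\|_{X(Q_1(p))}$.

Use normal coordinates centered at $p_*$. By \eqref{grad}, a subsequence of $U$ converges in $C^1_{\rm loc}$ on the closed half-space. We may assume that $\la p_*$ and $\ka$ converge too. By Lemma \ref{app}(ii) and $\ve_0\to0$, the coefficients in \eqref{L} converge locally uniformly to those of a planar layer:
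\[
A\to\operatorname{diag}(\bar a,\bar\rho,\dots,\bar\rho),\qquad m\to(g,0,\dots,0),\qquad\rho\to\bar\rho .
\]
Also $\theta-\vp\to0$ in $C^1_{\rm loc}$. By \eqref{norm} and Fatou's lemma, the limit satisfies all the hypotheses of Lemma \ref{liou}. So it is zero, which contradicts $s(p_*)=1$. This proves \eqref{en2}. Now \eqref{sch}, \eqref{poi} and \eqref{en2} give \eqref{est}.

\emph{Step 4. The index of $L$ is zero.} Fix $\la$. Let $\mathcal D$ be the operator of Lemma \ref{A2}, and set
\[
L^0U=\big(\mathcal D\chi+\eta(z)\,\sigma\rho(0,y)\,(\vp_z-\vp)(0,y),\ \Delta\vp\big).
\]
Admissibility and the properties \eqref{K} hold for $L^0$ and are preserved by convex combinations. So Step 1 applies to $(1-s)L+sL^0$ for $0\le s\le1$. As $X$ embeds compactly in $L^2$, all these operators are semi-Fredholm. They therefore have the same index \cite[Ch.~IV]{Ka}.

The map $\vp\mapsto(\Delta\vp,(\vp_z-\vp)|_{z=0})$ is an isomorphism from $X_2$ onto $L^\infty\times C^\al(\p\Om_\la)$, since it is the Robin problem with the coercive sign. Hence $L^0$ has the same index as
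\[
T:X_1\times C^\al(\p\Om_\la)\to\cC^\al,\qquad T(\chi,f)=\mathcal D\chi+\eta f .
\]
Write $f=(\Delta_{\p\Om_\la}-1)h$ with $h\in C^{2,\al}(\p\Om_\la)$. Then
\[
T(\chi,f)=\mathcal D(\chi+\eta h)-\Big(\eta_{tt}+\frac{\eta_t}{3t}+\eta\Big)h .
\]
The map $(\chi,h)\mapsto\chi+\eta h$ is an isomorphism onto the subspace of $\cC^{2,\al}$ with vanishing $t$-derivative at $t=0$. Under this identification, $T$ is a compact perturbation of the isomorphism $\mathcal D-\mu^2$ of Lemma \ref{A2}. So $L$ has index zero. It is injective by \eqref{est}, and hence it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. Existence and uniqueness.} Consider $\mathcal T(U)=U-L^{-1}\cN(U)$ on the ball $\|U\|_X\le\la^{K+1}$. By Lemma \ref{non} and Proposition \ref{lin}, its Lipschitz constant there is at most $C\la$. Since $N=2K+2$, we also have $\|\mathcal T(0)\|_X\le C\la^{K+2}$. For small $\la$, $\mathcal T$ is thus a contraction of the ball into itself, and its fixed point solves $\cN(U)=0$.

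If $U_0$ and $U_1$ are two solutions of norm at most $\ve_0$, then $\tilde L(U_1-U_0)=0$. So $U_0=U_1$ by \eqref{est}. This proves (c).

\emph{Step 2. Properties of the solution.} By \eqref{sub} the flow is subsonic in $\Om$, and interior elliptic regularity shows that it is smooth there. The bounds on $\rho$ and part (b) follow from Lemma \ref{app}(ii) and $\bar\rho(0,y)=\ka b|\nabla v|$. By \eqref{grad} and Lemma \ref{app}(i), $u\in C^{1/2}(\overline\Om)$. By \eqref{sub}, $|u|^2$ has no higher H\"older exponent. Since $\ln\rho+|u|^2/2\in C^1(\overline\Om)$, the same two statements hold for $\rho$. This proves (a).

\emph{Step 3. Prescribed current.} The space $X$ does not depend on $\ka$, and $\mathcal T$ depends continuously on $\ka$. So the fixed point and its total current are continuous in $\ka$. By (b), the current equals $\ka J_*/\ka_*+O(\la)$, uniformly on $I$. Given $J\in(0,J_*)$, choose $I$ with $\ka_*J/J_*$ in its interior and apply the intermediate value theorem. \qed

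\subsection{Proof of Theorem \ref{nec}}

We use the original variables and put $w=\Phi-\beta\psi$.

(a) This is a monotonicity argument of Minty type. Let $\mathcal M(u,w)=(R(u,w)u,R(u,w))$. By \eqref{var}, the symmetric part of $D\mathcal M$ is $\operatorname{diag}(A,\rho)$. So $\mathcal M$ is strictly monotone on the convex set $\{|u|\le1\}\times\R$.

The functions $\psi_j$ are uniformly Lipschitz, and $w_j$ and $\Phi_j$ are uniformly bounded. In particular $\rho_j-b=\la_j^2\Delta\Phi_j\to0$ in distributions. Along a subsequence, $\psi_j\to\psi$ uniformly and, weakly-$*$ in $L^\infty$,
\[
Z_j:=(\nabla\psi_j,w_j)\rightharpoonup Z=(\nabla\psi,w),\qquad\mathcal M(Z_j)\rightharpoonup(m,b),
\]
where $\dv m=0$ and $|\nabla\psi|\le1$. For $0\le\zeta\in C_c^\infty(\Om)$ we have
\[
\int\zeta\rho_j|\nabla\psi_j|^2=-\int\psi_j\rho_j\nabla\psi_j\cdot\nabla\zeta\to\int\zeta\,m\cdot\nabla\psi,
\]
\[
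\int\zeta(\rho_j-b)\Phi_j=\la_j^2\int\Big(\frac12\Phi_j^2\Delta\zeta-\zeta|\nabla\Phi_j|^2\Big)\le o(1),\qquad\int\zeta(\rho_j-b)\psi_j\to0 .
\]
Consequently
\[
\limsup_{j\to\infty}\int\zeta\big(\mathcal M(Z_j)-\mathcal M(Z)\big)\cdot(Z_j-Z)\le0 .
\]
By strict monotonicity and boundedness, $Z_j\to Z$ in measure. Hence $(m,b)=\mathcal M(Z)$, which gives $m=b\nabla\psi$. So $\psi=\ka v$, and $|\nabla\psi|\le1$ means $\ka\le\ka_*$.

(b) For $0\le\zeta\in C^\infty(\p\Om)$ and small $d\ge0$, put
\[
F(d)=\int_{\p\Om}\zeta\,\sigma\jmath\rho\,\p_d\psi\,dS(y),\qquad G(d)=\int_{\p\Om}\zeta\,\jmath\,e^{w-1/2}\,dS(y).
\]
Since $qe^{-q^2/2}\le e^{-1/2}$ for $q\geq0$, we have $F\le G$, with equality at $d=0$. The continuity equation gives $F'(d)=\int\sigma\jmath\rho\,\nabla'\psi\cdot\nabla'\zeta\,dS$, which tends to zero as $d\to0$. Hence $G'(0)\ge0$. As $\p_d\jmath(0,y)=-H$ and $\zeta$ is arbitrary, we obtain $\p_d\Phi\ge H+\beta\sigma$ on $\p\Om$. Integrate this inequality and use
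\[
\la^2\int_{\p\Om}\p_d\Phi\,dS=\int_\Om(b-\rho)\,dx<\int_\Om b\,dx .\qquad\qed
\]

\begin{remark}
Theorem \ref{main} also covers the flat nozzle $[0,1]^n$ with sonic ends and insulating walls, provided the even periodic extension of $b$ in $x_2,\dots,x_n$ is smooth. As in \cite{W}, reflect across the walls and work in $[0,1]\times\mathbb T^{n-1}$. The background solution and the iteration $\mathcal T^k(0)$ respect the reflections. So $u\cdot\mathbf n=\p_{\mathbf n}\Phi=0$ on the walls. The ends may be replaced by any disjoint graphs whose reflections are smooth.
\end{remark}

\begin{remark}
The solutions constructed here are irrotational, and their uniqueness is local. We do not decide the borderline case $\ka=\ka_*$. Nor do we treat discontinuous doping profiles or Debye lengths of order one, which the one-dimensional and radial theories allow.
\end{remark}

\section{Appendix}

Let $\cB=\p_t^2+\frac1{3t}\p_t+\Delta_y=|t|^{-1/3}\dv(|t|^{1/3}\nabla\,\cdot\,)$ on $\R^n$. Functions with vanishing $t$-derivative at $t=0$ are extended evenly. We use the following result of Sire, Terracini and Vita \cite[Theorems 1.1 and 1.2]{STV}.

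\medskip\noindent
\emph{Let $V$ be an even energy solution of $\cB V=f$ in $B_1$, with $f$ even. If $f$ is bounded, then $V\in C^\al_{\rm loc}$. If $f\in C^{k,\al}$, then $V\in C^{k+2,\al}_{\rm loc}$.}
\medskip

\noindent By Caccioppoli's inequality and the closed graph theorem, this implies
\begin{equation}\label{stv}
\|V\|_{C^{k+2,\al}(B_{1/2})}\le C\big(\|f\|_{C^{k,\al}(B_1)}+\|V\|_{L^\infty(B_1)}\big).
\end{equation}

We call a second order operator $P$ on $\Om_\la$ \emph{admissible} if it is uniformly elliptic in the coordinates defining $\cC^{k,\al}$ and, for $z\le2$, has the form
\[
P=a_0\Big(\p_t^2+\frac1{3t}\p_t\Big)+a^{ij}\p_{y_i}\p_{y_j}+a^i\p_t\p_{y_i}+\frac{a_1}t\p_t+c^i\p_{y_i}+c,\qquad a^i=a_1=0\ \text{ at }t=0 .
\]
We require these coefficients, and those in the region $z\ge1$, to be uniformly bounded in $\cC^{1/3}$.

\begin{lemma}\label{A1}
Let $P$ be admissible, $\chi\in X_1$ and $\ve>0$. For every $p$, with $Q_r=Q_r(p)$,
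\begin{align*}
&\text{\rm(a)}&\|\chi\|_{\cC^{2,\al}(Q_1)}&\le\ve\|\chi\|_{\cC^{2,\al}(Q_2)}+C_\ve\big(\|P\chi\|_{\cC^\al(Q_2)}+\|\chi\|_{\cC^2(Q_2)}\big),\\
&\text{\rm(b)}&\|P\chi\|_{C^\al(Q_1\cap\p\Om_\la)}&\le\ve\|\chi\|_{\cC^{2,\al}(Q_2)}+C_\ve\big(\langle P\chi\rangle_{Q_2}+\|\chi\|_{\cC^2(Q_2)}\big).
\end{align*}
Here $\langle f\rangle_{Q_2}$ is the supremum of $t^{-\al}|f(t,y)-f(0,y)|$ over the points of $Q_2$ with $0<z\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1. A trace estimate for $\cB$.} Let $V$ be a bounded even energy solution in $B_4$ with $|\cB V|\le M|t|^\al$. We show that
\begin{equation}\label{tr}
\|V(0,\cdot)\|_{C^{2,\al}(\{|y|\le2\})}\le C(M+\|V\|_\infty).
\end{equation}
We use the iteration of Caffarelli \cite{Ca}. Center the coordinates at a point of $\{t=0,\ |y|\le3\}$, and normalize so that $|V|\le1$ and $M$ is small. Let $h$ solve $\cB h=0$ in $B_1$ with the boundary values of $V$. Then $h$ is even and $|h|\le1$. Comparison with multiples of $1-t^2-|y|^2$ gives $|V-h|\le CM$.

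Let $q$ be the second order Taylor polynomial of $h$ at the origin. It is even and $\cB q=0$. By \eqref{stv} its coefficients are bounded, and $|V-q|\le Cr^3+CM$ in $B_r$. Fix $r$, and then the bound on $M$, so that the right side is at most $r^{2+\al}$. The function $r^{-2-\al}(V-q)(r\,\cdot)$ then satisfies the same hypotheses in $B_1$. Iterating, we obtain a quadratic polynomial with bounded coefficients which approximates $V$ to order $2+\al$ at the chosen point. Campanato's characterization of $C^{2,\al}$ on $\{t=0\}$ gives \eqref{tr}.

\emph{Step 2. The model operator.} Let $\chi\in C^{2,\al}$ be supported in $B_1$, with $\chi=\chi_t=0$ at $t=0$. For $P=\cB$, (a) holds without the $\ve$-term by \eqref{stv}. For (b), put $f_0=\cB\chi(0,\cdot)$, and let $h(y)$ be its Newtonian potential in $\R^{n-1}$. Thus $\Delta_yh=f_0$, and $|h|\le C\|\chi\|_{C^2}$ for $|y|\le4$. The even function $V=\chi-h$ satisfies
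\[
|\cB V|=|\cB\chi(t,y)-\cB\chi(0,y)|\le\langle\cB\chi\rangle|t|^\al,\qquad V(0,\cdot)=-h .
\]
So \eqref{tr} yields $\|f_0\|_{C^\al}\le C(\langle\cB\chi\rangle+\|\chi\|_{C^2})$, where the supremum in $\langle\cdot\rangle$ is now over all $t>0$.

\emph{Step 3. Freezing the coefficients.} Take a boundary point. After multiplication by a constant and a linear change in $y$, the coefficients of $P$ at this point are those of $\cB$, apart from $c^i$ and $c$. Let $\zeta$ be a smooth cutoff, even in $t$ and supported in the ball of radius $\delta$ about the point. The coefficients are $\cC^{1/3}$ and $\al=1/4$, so
\[
\|\cB(\zeta\chi)-\zeta P\chi\|_{\cC^\al}\le C\delta^{1/12}\|\chi\|_{\cC^{2,\al}(Q_2)}+C_\delta\|\chi\|_{\cC^2(Q_2)}.
\]
Apply Step 2 to $\zeta\chi$, with $\delta$ small in terms of $\ve$. This gives (a) and (b) on a smaller concentric ball. Away from the boundary use the classical Schauder estimates. H\"older quotients between points at distance at least $c\delta$ are bounded by $C_\delta\|\chi\|_{\cC^2}$. Taking the supremum over the small balls completes the proof.
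\end{proof}

For fixed $\la$, give $\overline{\Om_\la}$ a smooth metric which, for $z\le2$, is the product of $dt^2$ with the metric of $\p\Om_\la$. Choose a weight $\nu$ which is smooth and positive in $\Om_\la$ and equals $t^{1/3}$ for $z\le2$.

\begin{lemma}\label{A2}
The operator $\mathcal D=\nu^{-1}\dv(\nu\nabla\,\cdot\,)$, formed with this metric, is admissible. For $z\le2$ it equals $\p_t^2+\frac1{3t}\p_t+\Delta_{\p\Om_\la}$. For large $\mu$, the map
\[
\mathcal D-\mu^2:\{V\in\cC^{2,\al}:V_t|_{t=0}=0\}\to\cC^\al
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The first two assertions are clear, and injectivity follows by testing with $\nu V$.

For even $f\in C^\al(\R^n)$, solve $(\cB-1)V=f$ on expanding balls with zero boundary values. The maximum principle gives $|V|\le\|f\|_\infty$. By the result of \cite{STV}, \eqref{stv} and the classical interior estimates, the limit defines a bounded right inverse of $\cB-1$ from even $C^\al$ functions to even $C^{2,\al}$ functions. Likewise $\Delta-1$ has a bounded inverse $C^\al(\R^n)\to C^{2,\al}(\R^n)$.

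Now dilate the metric by the factor $\mu$, so that $\mathcal D-\mu^2$ becomes $\mu^{-2}\mathcal D-1$. On each ball of radius comparable to $\ell$, in suitable coordinates, this operator differs by $O(\ell/\mu)$ in operator norm from one of the two models. The model is $\cB-1$ in the collar and $\Delta-1$ elsewhere. Patch the model inverses using cutoffs at scale $\ell$ which are independent of $t$ within distance $\ell$ of the boundary. The commutators are $O(1/\ell)$, so we get a right inverse up to an error of norm $O(1/\ell+\ell/\mu)$ on $\cC^\al$. Choose $\ell$ and then $\mu$ large, and sum the Neumann series.
\end{proof}

\end{document}
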